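\documentclass{amsart}

\usepackage{amssymb}


\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{{\mathbf R}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\partial}
\newcommand{\con}{\nabla}
\newcommand{\osc}{\operatorname*{osc}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mlemma}[thm]{Main Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Nearly constant width and brightness]{Convex Bodies of Nearly Constant Width and Nearly Constant Brightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

Let $K$ be a convex body in $\R^3$ and $u$ a unit vector. The \emph{width} $w_K(u)$ is the length of the orthogonal projection of $K$ to the line $\R u$, and the \emph{brightness} $b_K(u)$ is the area of the projection $K|u^\bot$. We write $B$ for the unit ball, and $d(K,L)$ for the least Hausdorff distance between $K$ and a translate of $L$.

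\begin{theorem}\label{thm:unif}
There is an absolute constant $C$ with the following property. If $0<\e\le 1/2$ and a convex body $K$ in $\R^3$ satisfies $|w_K-2|\le\e$ and $|b_K-b|\le\e$ for some constant $b$, then
$$
d(K,B)\le C\e^{1/8}\log(1/\e).
$$
The right side cannot be replaced by $o(\e^{1/3})$, even for bodies of constant width.
\end{theorem}

Letting $\e\to0$ shows that a body of constant width and constant brightness is a ball. This is due to Nakajima~\cite{Nak} for $C^2$ boundaries and to Howard~\cite{Howard} in general. Howard and Hug~\cite{HH1,HH2} and Hug~\cite{Hug} later proved uniqueness theorems for other pairs of projection functions in higher dimensions. Stability estimates are known for the recovery of a centrally symmetric body from its brightness (see \cite{BL} and \cite[Sec.~5.5]{Groemer}), but we know of no earlier quantitative form of the Nakajima--Howard theorem. Its known proofs use the sign of a determinant of second derivatives at almost every point, and the hypotheses of Theorem~\ref{thm:unif} do not determine this sign. Note that no relation between $b$ and the width is assumed.

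When the two errors are measured on surface area measures, we obtain the optimal estimate. Let $S_K$ be the surface area measure of $K$, let $S^e_K=\frac12(S_K+S_{-K})$ be its even part, and let $K_c=\frac12(K-K)$ be the central symmetral. Write $\sigma=S_B$ for area on $\s^2$. Then $K$ has constant width if and only if $S_{K_c}$ is a multiple of $\sigma$, and constant brightness if and only if $S_K^e$ is. The norm of a measure will mean its total variation.

\begin{theorem}\label{thm:tv}
There are absolute constants $C,\e_0>0$ such that, if $\e\le \e_0$ and a convex body $K$ in $\R^3$ satisfies $\|S_{K_c}-\sigma\|\le\e$ and $\|S^e_K-\beta\sigma\|\le\e$ for some constant $\beta$, then
$$
d(K,B)\le C\e^{1/2}.
$$
The order $\e^{1/2}$ is best possible.
\end{theorem}

Both theorems have versions in the relative geometry of Chakerian~\cite{Chak}, for the class of gauge bodies used in~\cite{Howard}.

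\begin{definition}
An origin symmetric convex body $K_0$ is a \emph{regular gauge}, with radii $0<r_0\le R_0$, if a ball of radius $r_0$ is a Minkowski summand of $K_0$ and $K_0$ is a Minkowski summand of a ball of radius $R_0$.
\end{definition}

\begin{theorem}\label{thm:rel}
Let $K_0$ be a regular gauge in $\R^3$. There is a constant $C$, depending only on $r_0$ and $R_0$, such that the following hold for every convex body $K$ in $\R^3$ and all real $\alpha$, $\beta$.
\begin{enumerate}
\item[(a)] If $0<\e\le1/2$, $|w_K-w_{K_0}|\le\e$ and $|b_K-\beta b_{K_0}|\le\e$, then
$$
d(K,K_0)\le C\e^{1/8}\log(1/\e).
$$
\item[(b)] $d(K,K_c)^2\le C\big(\|S_{K_c}-\alpha S_{K_0}\|+\|S_K^e-\beta S_{K_0}\|\big)$.
\end{enumerate}
For every regular gauge the estimate in {\rm(b)} is of the best possible order as $K\to K_0$.
\end{theorem}

Each part contains \cite[Thm~2]{Howard}. Part (a) also passes to higher dimensions, because projections of a regular gauge are regular gauges with the same radii. Let $g$ be the difference of the support functions of $K,K_0\subset\R^n$, and suppose $d(K|L,K_0|L)\le\delta$ for every three dimensional subspace $L$. On each such $L$, $g(x)$ is within $\delta|x|$ of a linear function. Hence $|g(x+te_i)-g(x)-tg(e_i)|\le4\delta$ for $|x|,|t|\le1$ and each coordinate vector $e_i$. Adding one coordinate at a time gives $|g(u)-\sum u_ig(e_i)|\le4n\delta$ for unit vectors $u$. With $V_2$ denoting area, this proves:

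\begin{corollary}
Let $K_0$ be a regular gauge and $K$ a convex body in $\R^n$, $n\ge3$, and let $0<\e\le1/2$. Suppose $|w_K-w_{K_0}|\le\e$ and, for some constant $\beta$, $|V_2(K|E)-\beta V_2(K_0|E)|\le\e$ for all two dimensional subspaces $E$. Then $d(K,K_0)\le Cn\,\e^{1/8}\log(1/\e)$, with $C$ depending only on $r_0$ and $R_0$.\qed
\end{corollary}

Two questions are not settled here. One is the best exponent in Theorem~\ref{thm:unif}, which we only place between $1/8$ and $1/3$. The other is whether constant width and constant $(n-1)$-brightness characterize balls when $n\ge4$ (see~\cite{HH2}).

Section~\ref{sec:prelim} collects facts about support functions and their smoothing. Section~\ref{sec:id} proves an integral identity for the height functions studied by Howard; it takes the place of his use of quasiconformal maps. Section~\ref{sec:3D} proves Theorems~\ref{thm:unif} and~\ref{thm:rel}(a) and reduces the remaining statements to an analytic lemma, which is proven in Section~\ref{sec:main}.

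\section{Preliminaries on convexity and smoothing.}\label{sec:prelim}

Integrals over subsets of $\s^2$ are with respect to $\sigma$ unless another measure is shown, and $|E|=\sigma(E)$. The letter $C$ denotes positive constants that may change from line to line. For a function $g$ on $\s^2$, let $\tilde g$ be its positively homogeneous extension of degree one and put $A_g=\con^2g+gI$. This is the restriction to $u^\bot$ of the Hessian $\f^2\tilde g(u)$.

The following facts are in~\cite{Schneider}. If the support function $h_K$ is $C^{1,1}$, then $A_{h_K}\ge0$ and $S_K=(\det A_{h_K})\sigma$. For every $K$,
\begin{equation}\label{bright}
b_K(v)=\frac12\int|\la u,v\ra|\,dS_K(u)
=\frac12\int_{\s^2\cap v^\bot}\big(h_K^2-(h_K')^2\big),
\end{equation}
where the last integral and the derivative are with respect to arc length. For smooth $g$,
\begin{equation}\label{area}
\int\det A_g=\int\big(g^2-\tfrac12|\con g|^2\big).
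\end{equation}
For $g=h_K$, smooth or not, the right side is the surface area of $K$. A regular gauge has a $C^{1,1}$ support function $h_0$ with $r_0I\le A_{h_0}\le R_0I$ almost everywhere (see \cite[Secs.~2, 3]{Howard}). Thus $S_{K_0}=f_0\sigma$ with $f_0$ even and $r_0^2\le f_0\le R_0^2$.

We write $h_K=h+p$ with $h$ even and $p$ odd. Then $h$ is the support function of $K_c$, the function $h-p$ is that of $-K$, and
$$
d(K,K_c)=\min_{x\in\R^3}\|p-\la x,\cdot\ra\|_\infty .
$$
If $h_K$ is $C^{1,1}$, then $-A_h\le A_p\le A_h$. As the determinant is a quadratic form on $2\times2$ matrices, we get
\begin{equation}\label{even}
|\det A_p|\le\det A_h,\qquad S_K^e=S_{K_c}+(\det A_p)\,\sigma .
\end{equation}

For $0<\delta\le1$ let $T_\delta=e^{\delta^2(\Delta+2)}$, where $\Delta$ is the Laplacian of $\s^2$. This is $e^{2\delta^2}$ times an average of rotations. It preserves parity and takes support functions to smooth support functions. Also $T_\delta h_K\ge h_K$, since $(\Delta+2)h_K\ge0$ as a distribution. We use the standard heat kernel estimates
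\begin{gather}
\|A_{T_\delta g}\|_\infty\le C\min\{\|A_g\|_\infty,\ \delta^{-2}\|g\|_\infty\},\qquad
\|T_\delta g-g\|_\infty\le C\delta^2\|A_g\|_\infty,\label{heat1}\\
\|T_\delta g-g\|_1\le C\delta\|g\|_{W^{1,1}},\qquad
\|T_\delta g\|_{H^{5/2}}\le C\delta^{-3/2}\|g\|_{H^1}.\label{heat2}
\end{gather}

\begin{lemma}\label{smooth}
Let $K_0$ be a regular gauge and $|w_K-w_{K_0}|\le\e$, where $0<\e\le1$. Within Hausdorff distance $C\e$ of $K$ there is a convex body with smooth support function whose odd part $q$ satisfies $\|A_q\|_\infty\le C$. Here $C=C(R_0)$.
\end{lemma}

\begin{proof}
Take the body with support function $T_\delta h_K$, where $\delta=\sqrt\e$. Apply \eqref{heat1} to $h_0$ and use $\|h-h_0\|_\infty\le\e$. This gives $\|A_{T_\delta h}\|_\infty\le C$ and $\|T_\delta h-h\|_\infty\le C\e$. The first estimate bounds $A_q$. The second bounds the even part of the non-negative function $T_\delta h_K-h_K$, and therefore bounds the function itself.
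\end{proof}

For a smooth odd function $p$ we abbreviate
$$
A=A_p,\qquad \phi(u)=p(u)u+\con p(u).
$$
The map $\phi$ is the Euclidean gradient of $\tilde p$. It is even, its derivative is $A$, and $p(u)=\la\phi(u),u\ra$. Subtracting $\la x,\cdot\ra$ from $p$ subtracts $x$ from $\phi$ and does not change~$A$.

\begin{lemma}\label{osc}
Let $p$ be smooth and odd.
\begin{enumerate}
\item[(a)] For concentric caps $\omega_\rho$, $\omega_{2\rho}$ of radii $\rho\le1/2$ and $2\rho$,
$$
\Big(\osc_{\omega_\rho}p\Big)^2\le C\int_{\omega_{2\rho}}\big(|\phi|^2+|\det A|\big).
$$
\item[(b)] We have $\int\det A\le0$. If $p$ is orthogonal to the linear functions, then $\|\phi\|_2^2+\|p\|_\infty^2\le C\|\det A\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Center the caps at $e_3$ and put $v(y)=\tilde p(y,1)$ for $y\in\R^2$. By averaging, there is a circle about $0$, of radius between $\tan\rho$ and $\tan2\rho$, on which the oscillation of $v$ is at most $C\|\phi\|_{L^2(\omega_{2\rho})}$. On the disk $U$ that it bounds, Aleksandrov's maximum principle \cite[Lem.~9.2]{GT} gives
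$$
\osc_Uv\le\osc_{\f U}v+C\Big(\int_U|\det\f^2v|\,dy\Big)^{1/2}.
$$
This proves the required bound for $v$. It follows for $p=v(1+|y|^2)^{-1/2}$, because $\sup_U|v|\le\osc_Uv+C\rho^{-1}\|\phi\|_{L^2(\omega_{2\rho})}$.

(b) After its linear part is removed, $p$ has only spherical harmonics of degree at least $3$, so $\int|\con p|^2\ge12\int p^2$. Then \eqref{area} gives $\int|\phi|^2\le-3\int\det A$. An odd function has a zero, so the bound on $\|p\|_\infty$ follows from (a).
\end{proof}

\section{An integral identity for height functions.}\label{sec:id}

Let $p$ be smooth and odd, let $a$ be a unit vector, and put $\phi_a=\la\phi,a\ra$. Note that $\phi_a(\pm a)=p(a)$. Choose orthonormal coordinates with $e_3=a$, and write
$$
u=(r\cos\theta,r\sin\theta,u_3),\qquad z=u_3/r\qquad(u\ne\pm a).
$$
So $r=|u\times a|$, $\theta$ is the \emph{longitude} about $a$, and $d\sigma=r^3\,dz\,d\theta$.

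Let $P(\theta,z)=\tilde p(\cos\theta,\sin\theta,z)$. Then $P_z=\phi_a$. Evaluate the Hessian of $\tilde p$ at $u/r$ on the pair of vectors $(-\sin\theta,\cos\theta,0)$ and $a$. The resulting matrix has determinant
\begin{equation}\label{J}
J:=P_{zz}(P_{\theta\theta}+P-zP_z)-P_{z\theta}^2=r^4\det A .
\end{equation}
The last equality holds because this Hessian is $rA$ on $u^\bot$ and vanishes on $u$, while the projections of the two vectors to $u^\bot$ are orthogonal with lengths $1$ and $r$.

\begin{prop}\label{id}
Let $s\in\R$, and let $U\subset\s^2$ be either
\begin{enumerate}
\item[(i)] a smoothly bounded open set with $\pm a\notin\overline U$ and $\phi_a=s$ on $\f U$, or
\item[(ii)] the set $\{\phi_a>s\}$, where $s>p(a)$.
\end{enumerate}
Let $F\in C^2(\R)$ satisfy $F(s)=F'(s)=0$, and let $\eta$ be a smooth function of the longitude defined near $\overline U$. Then
\begin{equation}\label{eq:id}
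-\int_U\eta\,F''(\phi_a)\,r\det A=\int_U(\eta+\eta'')\,F(\phi_a)\,r^{-3}.
\end{equation}
In particular, for $s>p(a)$,
\begin{equation}\label{eq:quad}
-\int_{\{\phi_a>s\}}r\det A=\frac12\int(\phi_a-s)_+^2\,r^{-3}.
\end{equation}
\end{prop}

\begin{proof}
With $F$ and its derivatives evaluated at $P_z$, differentiation shows that
\begin{multline*}
\eta F''J+(\eta+\eta'')F\\
=\f_z\big[\eta F'\,(P_{\theta\theta}+P-zP_z)+\eta zF\big]
+\f_\theta\big[\eta'F-\eta F'P_{z\theta}\big].
\end{multline*}
Both brackets vanish where $P_z=s$. So case (i) follows from Green's theorem and~\eqref{J}. In case (ii), use Sard's theorem to choose regular values $s'\downarrow s$. Apply (i) to $\{\phi_a>s'\}$ and $F(\cdot-s'+s)$, and pass to the limit.
\end{proof}

For quadratic $F$ this is related to the integral formula of Bernstein used by Heinz~\cite{Heinz} for graphs of negative curvature. Testing a weakly controlled curvature against functions of the gradient is also the method of Conti, De~Lellis and Sz\'ekelyhidi~\cite{CDS} in the rigidity theory of isometric immersions.

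\section{Bodies of nearly constant width and brightness.}\label{sec:3D}

In this section constants depend only on $r_0$ and $R_0$.

\subsection{Proof of Theorem~\ref{thm:rel}(a).}
The diameter of $K$ is bounded, so we may assume $\e$ is small. By Lemma~\ref{smooth}, at the cost of multiplying $\e$ by a constant, we may assume $h_K$ is smooth and $\|A\|_\infty\le C$. Put
$$
c=1-\beta,\qquad \mu=\det A+cf_0 .
$$
The hypotheses bound $\beta$, so $\mu$ is an even function with $|\mu|\le C$. Since $|b_{K_c}-b_{K_0}|\le C\e$, formulas \eqref{bright} and \eqref{even} show that $\big|\int|\la u,v\ra|\mu(u)\,d\sigma(u)\big|\le C\e$ for all unit $v$. The cosine transform multiplies spherical harmonics of even degree $k$ by a number whose modulus is comparable to $(1+k)^{-5/2}$ \cite[Sec.~3.4]{Groemer}. Therefore $\|\mu\|_{H^{-5/2}}\le C\e$. Splitting a Lipschitz function $g$ as $T_\delta g+(g-T_\delta g)$ and using \eqref{heat2}, we find
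\begin{equation}\label{weak}
\Big|\int\mu g\Big|\le C\e\delta^{-3/2}\|g\|_{H^1}+C\delta\|g\|_{W^{1,1}}
\qquad(0<\delta\le1).
\end{equation}

Let $D$ be the diameter of $\phi(\s^2)$. As $d(K,K_c)\le D$ and $d(K_c,K_0)\le\e$, it suffices to bound $D$. Let $\ell_0=C_0\e^{1/8}$, with $C_0$ a large constant chosen below, and suppose that
\begin{equation}\label{large}
D\ge24\,\ell_0\log(1/\ell_0).
\end{equation}
We will reach a contradiction when $\ell_0$ is small. The other constants do not depend on $C_0$.

Let $a$ be the direction of a diameter of $\phi(\s^2)$. The numbers $\max\phi_a-p(a)$ and $\max\phi_{-a}-p(-a)$ have sum $D$. So we may assume that $M=\max\phi_a$ satisfies $M\ge p(a)+D/2$. For fixed $u$, the function $\tilde p-\la\phi(u),\cdot\ra$ is $D$-Lipschitz on $\R^3$ and vanishes on the line $\R u$. Hence $|p(a)-\phi_a(u)|\le Dr$, and
\begin{equation}\label{poles}
r\ge1/4\quad\text{wherever}\quad\phi_a\ge M-D/4 .
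\end{equation}

Fix a smooth $\zeta\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-1/4]$ and to $1$ on $[-1/8,\infty)$. For $0<\ell\le\ell_0$ define
\begin{gather*}
F(t)=\ell^2\zeta\Big(\frac{t-M}D\Big)e^{(t-M)/\ell},\qquad \psi=rF''(\phi_a),\\
E=e^{(\phi_a-M)/\ell},\qquad I=\int E .
\end{gather*}
Then $E\le1$, and $|F^{(k)}(\phi_a)|\le C\ell^{2-k}E$ for $0\le k\le3$. Since $\phi$ is $C$-Lipschitz, $I\ge\ell^2/C$. On $\{\phi_a\ge M-D/8\}$ we have $F(\phi_a)=\ell^2E$ and $F''(\phi_a)=E$. Off this set \eqref{large} gives $E\le\ell^3$, so the integral of $E$ there is at most $C\ell I$. By \eqref{poles} it follows that the numbers
$$
X=\int\psi f_0,\qquad Y=\int F(\phi_a)r^{-3}
$$
are positive and comparable to $I$ and $\ell^2I$ respectively. Fix $C_1\ge1$ such that $\ell^2/C_1\le Y/X\le C_1\ell^2$.

If $\eta$ is a periodic function of $\theta$ with $|\eta|,|\eta'|\le1$, then $|\eta\psi|+|\con(\eta\psi)|\le CE/\ell$. So \eqref{weak} gives
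\begin{equation}\label{err}
\Big|\int\mu\eta\psi\Big|\le C\mathcal R,\qquad
\mathcal R:=\e\delta^{-3/2}\ell^{-1}I^{1/2}+\delta\ell^{-1}I .
\end{equation}
Let $m(\theta)=\int F(P_z)\,dz$. This is a smooth non-negative periodic function with integral $Y$. By Proposition~\ref{id}(ii) with $s=M-D/4$,
\begin{equation}\label{m}
\int_0^{2\pi}\eta\,(m+m'')\,d\theta=c\int\eta\psi f_0-\int\mu\eta\psi .
\end{equation}
This holds for smooth periodic $\eta$, and by approximation for continuous $\eta$. We use it twice.

First take $\eta=1$, which gives $|cX-Y|\le C\mathcal R$. The intervals $[\ell^2/(2C_1),2C_1\ell^2]$ for $\ell=\ell_0$ and for $\ell=\ell_0/(3C_1)$ are disjoint. Choose one of these two values of $\ell$ whose interval does not contain $c$. Then $cX\le Y/2$ or $cX\ge2Y$, and in both cases $|c|X+Y\le3|cX-Y|$. Thus
\begin{equation}\label{first}
(|c|+\ell^2)I\le C\mathcal R .
\end{equation}

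Next let $\theta_0$ be the longitude of a maximum point of $\phi_a$. As $|P_{zz}|\le C$, we have $m(\theta_0)\ge\ell^3/C$. Take $\eta=(\theta-\theta_0-\pi)^2/(4\pi)$ on $[\theta_0,\theta_0+2\pi]$, so that $\int\eta m''\,d\theta=Y/(2\pi)-m(\theta_0)$. Now \eqref{err}, \eqref{m} and \eqref{first} give $m(\theta_0)\le C\mathcal R$. Altogether
$$
\ell^2I+\ell^3\le C\e\delta^{-3/2}\ell^{-1}I^{1/2}+C\delta\ell^{-1}I .
$$
Let $\delta$ be a small enough constant multiple of $\ell^3$ that the last term is at most $\ell^2I/2$. Since $\ell^2I/2+\ell^3\ge\ell^{5/2}I^{1/2}$, we obtain $\ell^8\le C\e$. This is false if $C_0$ is large. So \eqref{large} fails, which proves Theorem~\ref{thm:rel}(a). The case $K_0=B$ is the estimate in Theorem~\ref{thm:unif}.\qed

\subsection{The lower bound in Theorem~\ref{thm:unif}.}
We add to $u_3^3$ a corrugation in the manner of Nash and Kuiper; see Lewicka and Pakzad~\cite{LP} for this method in the setting of the Monge--Amp\`ere equation. For odd $N$ let
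$$
p_N=u_3^3+\frac{r^2g\cos N\theta}N,\qquad
g=\Big(\frac12+u_3^2+\frac43u_3^4\Big)^{1/2}.
$$
This function is odd and $C^{1,1}$, with $\|A_{p_N}\|_\infty\le C_2N$. For $t=1/(2C_2N)$ the function $1+tp_N$ is therefore the support function of a body $K$ of constant width~$2$. Since $p_N\to u_3^3$ uniformly, $d(K,B)\ge t/C$ for large $N$.

Let $v$ be a unit vector with $v_3\ne0$, and put $\lambda=(1-v_3^2)^{1/2}$. Parameterize $\s^2\cap v^\bot$ by arc length $\tau$ so that $u_3=\lambda\sin\tau$ and $r^2\theta'=v_3$. Then
$$
p_N'=(u_3^3)'-v_3g\sin N\theta+O(1/N).
$$
For periodic $G(\tau)$ and $k=1,2$, integration by parts gives
$$
v_3\int Ge^{ikN\theta}\,d\tau=\int Gr^2\,\theta'e^{ikN\theta}\,d\tau=O(\|G\|_{C^1}/N),
$$
uniformly in $v$. Hence
\begin{align*}
\int\big((p_N')^2-p_N^2\big)\,d\tau
&=\int\Big(\big((u_3^3)'\big)^2-u_3^6+\tfrac12v_3^2g^2\Big)\,d\tau+O(1/N)\\
&=\frac\pi2\lambda^6+\frac\pi2(1-\lambda^2)(1+\lambda^2+\lambda^4)+O(1/N)\\
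&=\frac\pi2+O(1/N).
\end{align*}
By \eqref{bright} and continuity, $b_K=\pi-\pi t^2/4+O(t^3)$ in all directions. So the hypotheses of Theorem~\ref{thm:unif} hold with $\e=Ct^3$, while $d(K,B)\ge t/C$.\qed

\subsection{The estimates in total variation.}
These rest on the following gap property, in which no bound on the derivatives of $p$ is assumed.

\begin{mlemma}\label{main}
For each $\Lambda\ge1$ there is an $\e_\Lambda>0$ such that $\|\det A_p+f\|_1\ge\e_\Lambda$ for every smooth odd function $p$ on $\s^2$ and every measurable $f$ with $1\le f\le\Lambda$.
\end{mlemma}

\begin{proof}[Proof of Theorem~\ref{thm:rel}(b) assuming the Main Lemma]
Let $p$ be smooth and odd and let $c\in\R$. Then $|c|\le C\|\det A_p+cf_0\|_1$. For $c>0$ this is the Main Lemma applied to $p/(r_0\sqrt c)$ and $f_0/r_0^2$. For $c\le0$ it follows from $\int\det A_p\le0$. By Lemma~\ref{osc}(b),
\begin{equation}\label{smooth-tv}
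\min_x\|p-\la x,\cdot\ra\|_\infty^2\le C\|\det A_p\|_1\le C\|\det A_p+cf_0\|_1 .
\end{equation}

Now let $K$ be arbitrary, with $h_K=h+p$, and put $c=\alpha-\beta$. The distributional second derivatives of $h$ and $p$ are measures. Let $A_h$ and $A_p$ denote the densities of the absolutely continuous parts. By Lebesgue's differentiation theorem, they are the almost everywhere limits of $A_{T_\delta h}$ and $A_{T_\delta p}$ as $\delta\to0$.

The absolutely continuous parts of $S_{K_c}$ and $S_{\pm K}$ have densities $\det A_h$ and $\det(A_h\pm A_p)$; see \cite[Sec.~2]{HH2}. So that of $S_K^e$ has density $\det A_h+\det A_p$. By \eqref{even}, Fatou's lemma applies to
$$
\det A_{T_\delta h}+|c|f_0-|\det A_{T_\delta p}+cf_0|\ge0 .
$$
Since $\int\det A_{T_\delta h}\to\|S_{K_c}\|$, it yields
\begin{align*}
\limsup_{\delta\to0}\|\det A_{T_\delta p}+cf_0\|_1
&\le\|\det A_p+cf_0\|_1+\Big(\|S_{K_c}\|-\int\det A_h\Big)\\
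&\le\|S_K^e-\beta S_{K_0}\|+\|S_{K_c}-\alpha S_{K_0}\| .
\end{align*}
In the last step we used that the term in parentheses is the mass of the singular part of $S_{K_c}$. Apply \eqref{smooth-tv} to $T_\delta p$ and let $\delta\to0$ to get the estimate.

For small $t>0$, the function $h_0+tu_3^3$ is the support function of a body $K$ with $K_c=K_0$. Its distance $d(K,K_c)$ is a positive multiple of $t$, and $\|S_K^e-S_{K_0}\|=O(t^2)$ by \eqref{even}. So the order is best possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
By Theorem~\ref{thm:rel}(b) and the example just given, it remains to show that $d(K_c,B)\le C\e^{1/2}$. After a dilation by $1+O(\e)$, the body $K_c$ has surface area $4\pi$. Let $g=h-1$, and let $\bar g>-1$ be its mean value. The isoperimetric inequality gives $\int h\,dS_{K_c}\le4\pi$, that is, $\int g\,dS_{K_c}\le0$. Hence $\bar g\le C\e\|g\|_\infty$.

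By \eqref{area}, $\frac12\int|\con g|^2-\int g^2=8\pi\bar g$. As $g$ is even, $\int|\con g|^2\ge6\int(g-\bar g)^2$, and so
$$
\frac13\int|\con g|^2\le8\pi\bar g+4\pi\bar g^2 .
$$
In particular $\bar g\ge0$. Comparing $K_c$ with its longest chord gives $\max h\le2(1+\bar g)$. So for small $\e$ both $\|g\|_\infty$ and the Lipschitz constant of $g$ are bounded, and $\|g\|_{H^1}^2\le C\e\|g\|_\infty$. The Lipschitz bound and Sobolev's inequality now give
$$
\|g\|_\infty^3\le C\|g\|_4^2\le C\|g\|_{H^1}^2\le C\e\|g\|_\infty ,
$$
as required.
\end{proof}

\section{Level curves and the proof of the main lemma.}\label{sec:main}

Suppose the Main Lemma is false. Then there are smooth odd $p_j$, orthogonal to the linear functions, and functions $1\le f_j\le\Lambda$ with
\begin{equation}\label{seq}
\|\det A_{p_j}+f_j\|_1\to0 .
\end{equation}
We usually omit the index and pass to subsequences freely. The symbols $o(1)$ and $\limsup$ refer to $j\to\infty$ with all other parameters fixed, and $C$ depends only on $\Lambda$. By Lemma~\ref{osc}(b), $\|p\|_\infty+\|\phi\|_2\le C$.

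If the maps $\phi$ were uniformly bounded, \eqref{eq:quad} would fail for $s$ near the top of their range. Most of the work is to show that the part of the sphere where $\phi$ is large is negligible in the limit.

\subsection{Large values of $\phi$.}

\begin{lemma}\label{tail}
There is a $\kappa\in(0,1]$, depending only on $\Lambda$, such that for $L\ge1$ and $0<\rho\le1/2$,
\begin{gather}
\limsup\int_{\{|\phi|\ge L\}}|\phi|^2\le Ce^{-2\kappa L},\label{eq:tail}\\
\limsup\ \sup_{\omega_\rho}\ \osc_{\omega_\rho}p\le C\rho^{1/2}.\label{eq:mod}
\end{gather}
\end{lemma}

\begin{proof}
Fix $a$ and let $E(s)=\limsup\int(\phi_a-s)_+^2$. For $s>\sup_j\|p_j\|_\infty$, formulas \eqref{eq:quad} and \eqref{seq} and Chebyshev's inequality give
$$
E(s)\le2\Lambda\limsup|\{\phi_a>s\}|\le\tfrac12E(s-2\sqrt\Lambda).
$$
So $E$ decays exponentially. Where $|\phi|\ge L$, one of the six vectors $a=\pm e_i$ satisfies $\phi_a-L/4\ge|\phi|/4$, and \eqref{eq:tail} follows. For \eqref{eq:mod}, use Lemma~\ref{osc}(a), \eqref{seq}, and \eqref{eq:tail} with $L=\rho^{-1/2}$.
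\end{proof}

By \eqref{eq:mod} we may assume that $p_j$ converges uniformly to a continuous odd function $p_\infty$. Fix $\tau\in(0,1)$ so small that
\begin{equation}\label{tau}
k:=\frac{\pi}{\pi+2\tau}\qquad\text{satisfies}\qquad4^4(1-k^2)\le\kappa^2 .
\end{equation}
From now on $L$ is a large number depending only on $\Lambda$, and $j$ is large depending on~$L$. By \eqref{seq} and \eqref{eq:tail},
$$
\int_{\{|\phi|\ge L\}}|\det A|\le L^{-2}.
$$

Choose $(s_1,s_2,s_3)$ uniformly at random in $[L,L+1]^3$, and let $\Pi=\prod_i[-s_i,s_i]$. Almost surely $\pm s_i$ are regular values of the coordinate $\phi_i$. The Jacobian of $\phi$ is $|\det A|$. So by the area formula, applied to the three pairs of coordinates, $\phi(\s^2)$ meets an edge of $\Pi$ with probability at most $3L^{-2}$. By the coarea formula, the expected total length of the curves $\phi|_{\{|\phi_i|=s_i\}}$ is at most $3L^{-2}$.

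We can therefore choose $\Pi$, depending on $j$, so that $\phi^{-1}(\f\Pi)$ is a finite disjoint union of smooth simple closed curves $\gamma$, each mapped into a single face, with
\begin{equation}\label{length}
\int_\gamma|d\phi|\le1/L .
\end{equation}

To each such $\gamma$ attach the outer unit normal $a$ of its face and a point $x\in\phi(\gamma)$. Put $s=\la x,a\ra\in[L,L+1]$. Then $\phi_a=s$ on $\gamma$, and $s\le|x|\le2L$. Since $p=\la\phi,u\ra$ is bounded, \eqref{length} shows that $\gamma$ lies in a thin band:
\begin{equation}\label{band}
|\la u,x\ra|\le C\quad\text{on }\gamma .
\end{equation}
In the coordinates of Section~\ref{sec:id} about $a$, this gives $|u_3|\le2r+C/L$. Hence $|z|\le3$ on~$\gamma$. Call $\gamma$ \emph{long} if a continuous determination of the longitude changes by $\pi+\tau$ along some subarc, and \emph{short} otherwise.

\subsection{There are no long curves.}
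The idea is that a long curve and its antipode fence off a region close to a hemisphere. Since $\phi$ is nearly constant on the fence, Stokes' theorem prevents $\det A$ from being close to $-f$ in that region.

\begin{lemma}\label{nolong}
If $L$ is large enough, then for large $j$ every curve $\gamma$ is short.
\end{lemma}

\begin{proof}
Suppose $\gamma$ is long. Use orthonormal coordinates with $e_3=a$, and put
$$
e(\theta)=\Big(\cos\theta,\ \sin\theta,\ -\frac{x_1\cos\theta+x_2\sin\theta}s\Big),\qquad
y=\frac{\la u,x\ra}{sr}.
$$
Then $u/r=e+ya$, $\la e,x\ra=0$, $e''=-e$, and $|e|,|e'|\le C$. We use $(\theta,y)$ as coordinates and define
$$
Q(\theta,y)=\tilde p(e+ya)-sy,\qquad R=Q-yQ_y .
$$
Thus $Q_y=\phi_a-s$, $Q_\theta=\la\phi,e'\ra$ and $R=\la\phi,e\ra$. The vector $e'$ differs from $(-\sin\theta,\cos\theta,0)$ by a multiple of $a$, so the determinant \eqref{J} satisfies
$$
J=Q_{yy}(Q_{\theta\theta}+R)-Q_{y\theta}^2,\qquad
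yJ\,dy\,d\theta=s^{-1}\la u,x\ra\det A\,d\sigma .
$$
For a smooth function $\chi(\theta)$, differentiation shows that
\begin{equation}\label{div}
y\chi J=\f_yV[\chi]
+\f_\theta\Big[Q_y\big(\tfrac12y\chi'Q_y-y\chi Q_{y\theta}-\chi Q_\theta\big)\Big]+Z[\chi],
\end{equation}
where
\begin{align*}
V[\chi]&=\chi\big(\tfrac12(Q_\theta^2-R^2)+yQ_yQ_{\theta\theta}\big)-\tfrac14\chi''Q^2,\\
Z[\chi]&=Q_y\big(\chi'Q_\theta+\tfrac12\chi''R\big).
\end{align*}

There are an open interval $I_1$ of length $\pi+\tau$ and a subarc $\gamma_1$ of $\gamma$ that joins the two sides of $I_1\times\R$ and otherwise lies inside it. The antipodal arc $\gamma_2=-\gamma_1$ does the same for $I_2=I_1+\pi$. Since $\phi$ is even, on both arcs we have \eqref{length}, \eqref{band}, $Q_y=0$, and $|Q|=|\la\phi-x,e\ra|\le C/L$. Let $\Omega_i$ be the component of $(I_i\times\R)\smallsetminus\gamma_i$ that contains the points with large $y$. Choose a smooth partition of unity $\chi_1+\chi_2=1$ on the circle, with $\chi_i$ compactly supported in $I_i$ and $\|\chi_i\|_{C^2}\le C$.

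Integrate \eqref{div} with $\chi=\chi_i$ over $\Omega_i\cap\{y<Y\}$, add the two results, and let $Y\to\infty$. The right side has three contributions.

\emph{The circle $y=Y$.} After an integration by parts, its contribution is
$$
\int_0^{2\pi}V[1]\,d\theta=\int_0^{2\pi}\big(\tfrac12(Q_\theta^2-R^2)-yQ_{y\theta}Q_\theta\big)\,d\theta .
$$
As $Y\to\infty$ we have $\phi\to\phi(a)$, and $\la\phi(a),e'\ra^2$ and $\la\phi(a),e\ra^2$ have the same integral. By homogeneity, $yQ_{y\theta}=-\f^2\tilde p(e,e')\to0$. So this contribution tends to zero.

\emph{The arcs.} The second bracket in \eqref{div} vanishes on $\gamma_i$. Along $\gamma_i$ we have $R=Q$, $dQ=Q_\theta\,d\theta$ and $dQ_\theta=\la e',d\phi\ra-Q\,d\theta$. Therefore
$$
2V[\chi_i]\,d\theta=d\big(\chi_iQQ_\theta-\tfrac12\chi_i'Q^2\big)-\chi_iQ\,\la e',d\phi\ra .
$$
As $\chi_i$ vanishes near the ends of $\gamma_i$, the arcs contribute $O(L^{-2})$ by \eqref{length}.

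\emph{The terms $Z[\chi_i]$.} On the arcs $|y|\le C/L$ and $sy=\tilde p(e+ya)+O(1/L)$. By \eqref{eq:mod}, both arcs therefore lie in a strip
$$
N=\big\{(\theta,y):|y-\tilde p(e(\theta))/s|\le CL^{-3/2}\big\}.
$$
A point above $N$ belongs to $\Omega_i$ whenever $\theta\in I_i$, and a point below $N$ belongs to neither set. Since $Z[\chi_1]+Z[\chi_2]=Z[1]=0$, only $N$ contributes. On $N$ the measures $dy\,d\theta$ and $\sigma$ are comparable, and $|Z[\chi_i]|\le C(L+|\phi|)|\phi|$. By \eqref{eq:tail}, for large $j$ this contribution is at most
$$
CL^{5/4}L^{-3/2}+CL\int_{\{|\phi|\ge L^{1/4}\}}|\phi|^2\le CL^{-1/4}
$$
in absolute value.

We have shown that
$$
\Big|\int(\chi_11_{\Omega_1}+\chi_21_{\Omega_2})\,\frac{\la u,x\ra}s\,\det A\Big|\le CL^{-1/4}.
$$
Outside a band $|\la u,x\ra|\le C$, the first factor is the indicator function of the hemisphere $\la u,x\ra>0$. By \eqref{seq}, $f\ge1$ and $|x|\ge s$, the integral is at most $-\pi+C/L+o(1)$. This is a contradiction for large $L$.
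\end{proof}

\subsection{Short curves enclose negligible area.}
Fix $L$ as in Lemma~\ref{nolong}.

\begin{lemma}\label{bounded}
$\displaystyle\int_{\{|\phi|>2L\}}|\phi|^2\to0$.
\end{lemma}

\begin{proof}
Each $\gamma$ is short, so in the coordinates about its own axis $a$ it lies in a rectangle $|\theta-\theta_\gamma|\le(\pi+\tau)/2$, $|z|\le3$. It bounds a disk $U_\gamma$ in this rectangle, and $r\ge1/4$ on $U_\gamma$. The two caps outside the band \eqref{band} contain $\pm a$ and miss $\gamma$, so $U_\gamma$ lies in the band. In particular no two of the disks cover the sphere, and any two are either nested or have disjoint closures. Let $W$ be the union of the maximal disks.

On each maximal disk put
$$
t=|\phi_a-s|,\qquad\eta=\cos k(\theta-\theta_\gamma).
$$
Then $t\le|\phi|+L+1$, $1/C\le\eta\le1$ and $\eta+\eta''=(1-k^2)\eta$. For $T\ge2L+2$ define $G$ on $[0,\infty)$ by $G(0)=G'(0)=0$ and $G''(t)=e^{\kappa\min(t,T)}$. Apply Proposition~\ref{id}(i) with $F=G(|\cdot-s|)$ on each maximal disk and add. As the disks are disjoint and $G''$ is bounded, \eqref{seq} and \eqref{tau} give
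$$
\int_W\eta\,G''(t)\le\kappa^2\int_W\eta\,G(t)+o(1).
$$
For $t\le T$ we have $\kappa^2G=e^{\kappa t}-1-\kappa t\le G''-1$. For $t>T$ we have $\kappa^2G\le G''-1+e^{\kappa T}t^2$. So by \eqref{eq:tail},
$$
\limsup\int_W\eta\le e^{\kappa T}\limsup\int_{W\cap\{t>T\}}t^2
\le Ce^{\kappa T}e^{-2\kappa(T-L-1)} .
$$
Letting $T\to\infty$ shows that $|W|\to0$.

The complement of $\overline W$ is connected and misses $\phi^{-1}(\f\Pi)$. Its area tends to $4\pi$, so by \eqref{eq:tail} it cannot be mapped outside $\Pi$. It is therefore mapped into $\Pi\subset2LB$. Thus $|\{|\phi|>2L\}|\to0$, and the lemma follows from the uniform integrability given by \eqref{eq:tail}.
\end{proof}

\subsection{Proof of the Main Lemma.}
By Lemma~\ref{bounded} we may assume that the images of $\sigma$ under $\phi$ converge to a compactly supported measure $\nu$ on $\R^3$. Integrals of continuous functions of at most quadratic growth converge as well. By \eqref{area}, for each $x\in\R^3$,
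$$
\int|\phi-x|^2\ge-2\int\det A\ge8\pi-o(1).
$$
So the support of $\nu$ is not a point. Its support function $H$ then has $H(a)+H(-a)>0$ for some $a$. As $p_\infty$ is odd, the open set of unit vectors $a$ with $H(a)>p_\infty(a)$ is not empty.

The integral of $r^{-1}=|u\times a|^{-1}$ with respect to $a$ is finite and independent of $u$. By Lemma~\ref{bounded} and Fubini's theorem, we can choose $a$ in this open set, and a subsequence, so that
\begin{equation}\label{pole-term}
\int_{\{|\phi|>2L\}}|\phi|^2r^{-1}\to0 .
\end{equation}
Put $g=H(a)-p_\infty(a)>0$. Choose $r_1>0$ so that $2Lr_1\le g/4$ and, for large $j$,
$$
\la u,a\ra\,p(u)\le p_\infty(a)+g/4\qquad\text{when }r\le r_1 .
$$
This is possible by uniform convergence and oddness. Let $\ell=\min(g/2,r_1^2)$ and $s=H(a)-\ell$. Then $s>p(a)$ for large $j$.

Since $\phi_a\le\la u,a\ra p+r|\phi|$, on $\{r\le r_1\}$ we have $\phi_a-s\le r|\phi|-g/4$. There $\phi_a>s$ forces $|\phi|>2L$, and $(\phi_a-s)_+^2r^{-3}\le|\phi|^2r^{-1}$. So by Lemma~\ref{bounded} and \eqref{pole-term}, the set $\{\phi_a>s,\ r\le r_1\}$ has area $o(1)$ and contributes $o(1)$ to the right side of \eqref{eq:quad}. With \eqref{seq}, that identity now gives
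$$
r_1\,|\{\phi_a>s\}|\le\frac1{2r_1^3}\int(\phi_a-s)_+^2+o(1).
$$
Let $m=\nu\{x:\la x,a\ra>s\}$, which is positive because $s<H(a)$. In the limit we get
$$
r_1m\le\frac{\ell^2m}{2r_1^3}\le\frac{r_1m}2 .
$$
This contradiction proves the Main Lemma, and with it Theorems~\ref{thm:tv} and~\ref{thm:rel}(b).\qed

\end{document}
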